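\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\NC}{\mathcal{NC}_{<0}}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The largest graphs with negative combinatorial curvature]{The largest graphs with negative combinatorial curvature on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeVos and Mohar asked for the largest number of vertices of a planar graph with positive combinatorial curvature, prisms and antiprisms excepted, and Ghidelli proved that the answer is $208$. We solve the corresponding problem for negative curvature. By a discharging argument, a tessellation of a closed surface $S$ with negative curvature at every vertex has at most $-120\chi(S)$ vertices. We characterize the case of equality and show that it occurs on every surface with $\chi(S)\leq -2$. In particular, the maximum on the orientable surface of genus $g$ is exactly $240(g-1)$ for every $g\geq 2$. The previous upper bound was $3612(g-1)$.
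\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The combinatorial curvature of an embedded graph measures the angle defect at a vertex when all faces are regarded as regular Euclidean polygons, see \cite{Stone,Gromov}. Its sign has strong global consequences, which are the subject of \cite{Zuk,Woess,Higuchi,DM,KP,Oh,Ghidelli,AH}, among many other papers.

Let $S$ be a closed connected surface or the plane. Let $G=(V,E,F)$ be a simple graph embedded in $S$ in a locally finite way, with its sets of vertices, edges and faces. We call $G$ a \emph{tessellation} of $S$, or a polyhedral map, if
\begin{enumerate}[(i)]
\item the closure of each face is a disk bounded by a cycle of $G$;
\item each edge lies on two different faces;
\item two closed faces which meet have exactly one vertex or exactly one edge in common.
\end{enumerate}
The degrees of a vertex $x$ and of a face $\sigma$ are written $|x|$ and $|\sigma|$, and both are assumed to be at least $3$. The \emph{combinatorial curvature} at $x$ is
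\[
\Phi(x)=1-\frac{|x|}{2}+\sum_{\sigma\in F:\,x\in\overline\sigma}\frac1{|\sigma|}.
\]
On a closed surface, Euler's formula becomes the Gauss--Bonnet formula
\begin{equation}\label{eq:GB}
\sum_{x\in V}\Phi(x)=\chi(S).
\end{equation}

DeVos and Mohar \cite{DM} proved that a planar graph with positive curvature at every vertex is a prism, an antiprism, or has at most $3444$ vertices, and they asked for the sharp bound. Examples with $208$ vertices were found by Nicholson and Sneddon \cite{NS} and by Oldridge \cite{Oldridge}. Oh \cite{Oh} lowered the upper bound to $380$, and Ghidelli \cite{Ghidelli} proved that $208$ is the maximum.

We consider the opposite sign. Let $\NC(S)$ be the class of tessellations of $S$ with $\Phi(x)<0$ for all $x\in V$. The basic quantitative fact about this class is due to Higuchi.

\begin{theorem}[\cite{Higuchi}]\label{thm:Higuchi}
If $\Phi(x)<0$, then $\Phi(x)\leq-\frac1{1806}$.
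\end{theorem}

Together with \eqref{eq:GB}, this gives $\#V\leq-1806\chi(S)$ on a closed surface. In the orientable case this is the bound $\#V\leq3612(g-1)$ of Akama and Hua \cite{AH}, who used it in their study of hyperbolic polyhedral surfaces with regular faces. To our knowledge, no better bound for the whole class has appeared. For comparison, a Hurwitz surface carries a tessellation with a square, a hexagon and a $14$-gon at each vertex, and this has $168(g-1)$ vertices. The question of DeVos and Mohar thus has the following counterpart.

\begin{problem}\label{prob}
Let $S$ be a closed surface with $\chi(S)<0$. What is the largest number of vertices of a graph in $\NC(S)$?
\end{problem}

The same question arises in the study of unavoidable configurations in large maps. Torii \cite{Torii} conjectured that, for some constant $c_S$, every polyhedral map on $S$ with more than $c_S|\chi(S)|$ vertices has a vertex of non-negative curvature. With the constant $126$, he obtained a vertex from a longer list, which includes many negatively curved ones. The existence of $c_S$ already follows from Theorem~\ref{thm:Higuchi}, and Problem~\ref{prob} asks for its least value.

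The \emph{pattern} of a vertex is the list of the degrees of the faces at that vertex, in non-decreasing order. Theorem~\ref{thm:Higuchi} is sharp for the pattern $(3,7,43)$. Our main result says that the average curvature is nevertheless at most $-\frac1{120}$.

\begin{theorem}\label{thm:main}
Let $S$ be a closed surface and $G\in\NC(S)$. Then
\[
\#V\leq-120\,\chi(S).
\]
Equality holds if and only if every vertex has pattern $(3,12,13)$, $(3,13,13)$ or $(3,3,4,13)$, and every $13$-gon shares an edge with exactly three other $13$-gons.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every closed surface $S$ with $\chi(S)\leq-2$, orientable or not, there is $G\in\NC(S)$ with $\#V=-120\,\chi(S)$.
\end{theorem}

These two theorems answer Problem~\ref{prob} for all surfaces but one.

\begin{corollary}
For every $g\geq2$, the largest negatively curved tessellations of the closed orientable surface of genus $g$ have exactly $240(g-1)$ vertices. The least constant in Torii's conjecture is $c_S=120$ whenever $\chi(S)\leq-2$.
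\end{corollary}

\begin{remark}
The remaining surface is the non-orientable one with $\chi=-1$. There Theorem~\ref{thm:main} gives $\#V\leq120$, and we do not determine the exact maximum.
\end{remark}

We prove Theorem~\ref{thm:main} by discharging. As in the positive case \cite{DM,Oh,Ghidelli}, the curvature of each vertex is compared with the desired average, and the vertices which fall short are compensated by others nearby. For three of the four types of such vertices there is room to spare. The fourth type consists of vertices on $13$-gons, and it decides the constant. We pool the charge on each $13$-gon and examine the sequence of faces around it. This follows the treatment of large faces by Ghidelli \cite{Ghidelli} and by Akama, Hua, Su and Wang \cite{AHSW}; the latter collect onto a large face the curvature of the vertices adjacent to its boundary. The new ingredient is Theorem~\ref{thm:word}: for a $13$-gon which could be short of charge, the number of large neighbours and the number of certain local defects add up to at least three, and each of them brings in the same amount.

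All our rules are local, so they also apply to infinite planar graphs. For $W\subset V$, let $\partial W$ be the set of edges with exactly one end in $W$. Graphs in $\NC(\R^2)$ satisfy a strong isoperimetric inequality \cite{Higuchi}, see also \cite{Zuk,Woess}. The estimate of Keller and Peyerimhoff \cite[Theorem~1]{KP}, combined with Theorem~\ref{thm:Higuchi}, gives $\#\partial W\geq\#W/903$ for all of them. We improve this constant, without claiming that the new one is optimal.

\begin{theorem}\label{thm:iso}
Let $G\in\NC(\R^2)$. Every finite non-empty set $W\subset V$ satisfies
\[
\#\partial W\geq\frac{\#W}{60}+2.
\]
\end{theorem}

The rest of the paper is arranged in this way. In \S\ref{sec:prelim} we define the charge and list the patterns of small charge. In \S\ref{sec:ABC} we study the first three types of vertices of negative charge, and in \S\ref{sec:13} the neighbourhood of a $13$-gon. The discharging is carried out in \S\ref{sec:dis}, where we prove Theorems~\ref{thm:main} and~\ref{thm:iso}. The graphs of Theorem~\ref{thm:sharp} are constructed in \S\ref{sec:ex}.

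\section{Preliminaries}\label{sec:prelim}

Until the end of \S\ref{sec:dis}, $G$ is a fixed graph in $\NC(S)$, where $S$ is a closed surface or the plane. We measure angles in degrees. The interior angle of a regular $k$-gon and the total angle at a vertex $x$ are
\[
\alpha_k=180-\frac{360}{k},\qquad
\theta(x)=\sum_{\sigma:\,x\in\overline\sigma}\alpha_{|\sigma|}=360\,(1-\Phi(x)).
\]
Thus $\theta(x)>360$ for every vertex. The \emph{charge} of $x$ is
\[
c(x)=\theta(x)-363=-360\,\Phi(x)-3.
\]
If $S$ is closed, then \eqref{eq:GB} gives
\begin{equation}\label{eq:total}
\sum_{x\in V}c(x)=3\,\bigl(-120\,\chi(S)-\#V\bigr).
\end{equation}

\begin{definition}
A vertex $x$ is \emph{rich} if $\theta(x)>375$, that is, if $c(x)>12$. Otherwise it is \emph{poor}. It is \emph{bad} if $c(x)<0$, and then $-c(x)$ is its \emph{deficit}.
\end{definition}

Solving $360<\theta(x)\leq375$ gives the complete list of patterns of poor vertices in Table~\ref{tab}. The lower ends of the ranges can also be read off from \cite[Table~1]{Higuchi}. We say that a vertex \emph{contains} $(k_1,\dots,k_r)$ if it lies on $r$ distinct faces of these degrees. We will often conclude that a vertex is rich because it contains a list which fits no row of the table.

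\begin{table}[htbp]
\centering
\small
\begin{tabular}{|l|l|l|c|}
\hline
Pattern & Poor for & Bad for & Type\\
\hline
$(3,7,k)$ & $43\leq k$ & $43\leq k\leq64$ & A\\
$(3,8,k)$ & $25\leq k$ & $25\leq k\leq29$ & A\\
$(3,9,k)$ & $19\leq k\leq72$ & $19\leq k\leq21$ & A\\
$(3,10,k)$ & $16\leq k\leq40$ & $k=16,17$ & A\\
$(3,11,k)$ & $14\leq k\leq29$ & $k=14$ & A\\
$(3,12,k)$ & $13\leq k\leq24$ & $k=13$ & D\\
$(3,13,k)$ & $13\leq k\leq20$ & & \\
$(3,14,k)$ & $14\leq k\leq18$ & & \\
$(3,15,k)$ & $15\leq k\leq17$ & & \\
$(3,16,k)$ & $k=16$ & & \\
$(4,5,k)$ & $21\leq k\leq120$ & $21\leq k\leq23$ & B\\
$(4,6,k)$ & $13\leq k\leq24$ & $k=13$ & D\\
$(4,7,k)$ & $10\leq k\leq15$ & $k=10$ & C\\
$(4,8,k)$ & $9\leq k\leq12$ & & \\
$(4,9,k)$ & $k=9,10$ & & \\
$(5,5,k)$ & $11\leq k\leq17$ & & \\
$(5,6,k)$ & $8\leq k\leq10$ & & \\
$(5,7,k)$, $(6,6,k)$ & $k=7,8$ & & \\
\hline
$(3,3,4,k)$ & $13\leq k\leq24$ & $k=13$ & D\\
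$(3,3,5,k)$ & $8\leq k\leq10$ & & \\
$(3,3,6,k)$, $(3,4,4,k)$ & $k=7,8$ & & \\
$(3,4,5,k)$ & $k=5$ & & \\
\hline
$(3,3,3,3,k)$ & $k=7,8$ & & \\
\hline
\end{tabular}
\medskip
\caption{The patterns of poor vertices.}\label{tab}
\end{table}

The last column sorts the bad vertices into four types. Their deficits are as follows.
\begin{itemize}
\item Type A, pattern $(3,a,k)$ with $7\leq a\leq11$: less than $3$, and at most $\frac32$ if $a\geq10$.
\item Type B, pattern $(4,5,k)$: at most $\frac{15}7$.
\item Type C, pattern $(4,7,10)$: exactly $\frac37$.
\item Type D, pattern $(3,12,13)$, $(4,6,13)$ or $(3,3,4,13)$: exactly $\frac9{13}$.
\end{itemize}
The patterns of charge zero are
\begin{equation}\label{eq:zero}
(3,8,30),\quad(4,5,24),\quad(5,6,8),\quad(3,3,5,8).
\end{equation}

A \emph{neighbour} of a face $\sigma$ is a face $\tau$ which shares an edge with $\sigma$. The two edges of $\tau$ next to the common edge are the \emph{legs} of $\tau$. If $\tau$ is a triangle, its legs meet at its \emph{apex}. The degrees of the neighbours, read along the boundary of $\sigma$, form a cyclic word of length $|\sigma|$, called the \emph{word} of $\sigma$.

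\section{Some properties of bad vertices of types A, B and C}\label{sec:ABC}

In this section we locate a vertex of positive charge near each bad vertex of the first three types.

\begin{lemma}\label{lem:A}
Let $v$ be of type A, with pattern $(3,a,k)$. Let $vuw$ be the triangle at $v$, labelled so that the edge $vu$ lies on the $k$-gon. If $u$ and $w$ are both poor, then either $u$ has pattern $(3,3,4,k)$ and $k\geq16$, or $|u|=3$ and $u$ lies on two faces of degree at least $14$.
\end{lemma}

\begin{proof}
Let $m$ be the degree of the other face on the edge $uw$. Then $u$ contains $(3,m,k)$ and $w$ contains $(3,a,m)$, where $7\leq a\leq11$ and $k\geq14$.

If $|w|=3$, then $m\geq14$ by Table~\ref{tab}. So $u$ lies on two faces of degree at least $14$, and being poor it has degree $3$.

If $|w|\geq4$, then Table~\ref{tab} gives $a\leq10$ and $m\leq6$. Hence $k\geq16$, and the only pattern of a poor vertex containing $(3,m,k)$ is $(3,3,4,k)$.
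\end{proof}

\begin{lemma}\label{lem:B}
Let $v$ be of type B, with pattern $(4,5,k)$, and suppose that no vertex adjacent to $v$ is rich. Let $xvwyz$ be the pentagon at $v$, labelled so that the edge $vw$ lies on the square. Then one of the following holds:
\begin{enumerate}[(a)]
\item $w$ has pattern $(3,4,5,5)$;
\item $w$ has pattern $(4,5,l)$ with $l\geq21$, and $y$ is a rich vertex which contains $(5,l)$ and does not have pattern $(4,5,l)$;
\item $x$ has pattern $(4,5,k)$, and $z$ is a rich vertex which contains $(4,4,5)$.
\end{enumerate}
Moreover, a given vertex occurs as $w$ in (a) for at most one such $v$.
\end{lemma}

\begin{proof}
The vertex $x$ is poor and contains $(5,k)$, so its pattern is $(4,5,k)$ and the edge $xz$ lies on a square. The vertex $w$ is poor and contains $(4,5)$. Unless (a) holds, its pattern is $(4,5,l)$ with $l\geq21$, and then $y$ contains $(5,l)$. If the pattern of $y$ is not $(4,5,l)$, then $y$ is rich and (b) holds. Otherwise the edge $yz$ also lies on a square, and (c) holds.

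Suppose that $w$ occurs in (a) for two vertices $v$ and $v'$. Then the square at $w$ is $wvbv'$ for some vertex $b$, and each of the edges $vb$, $v'b$ lies on a face of degree at least $21$. Hence $b$ is rich. This is impossible, since $b$ is adjacent to $v$.
\end{proof}

\begin{lemma}\label{lem:C}
A heptagon has at most six vertices of type C. Let $vw$ be an edge of a heptagon such that $v$ is of type C and $w$ is not. Then $w$ is rich, or has pattern $(3,4,4,7)$, or has pattern $(4,7,k)$ with $k\geq11$. If $w$ is poor, then $vw$ lies on a square.
\end{lemma}

\begin{proof}
If all seven vertices were of type C, the letters $4$ and $10$ would alternate in a cyclic word of odd length. The other face on $vw$ is a square or a $10$-gon. By Table~\ref{tab}, a poor vertex containing $(7,10)$ is of type C, and a poor vertex containing $(4,7)$ has pattern $(3,4,4,7)$ or $(4,7,k)$ with $k\geq10$.
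\end{proof}

\section{The local structure of $13$-gons}\label{sec:13}

We turn to the vertices of type D. Each of them lies on exactly one $13$-gon.

\begin{definition}
A $13$-gon is \emph{ordinary} if each of its vertices is of type D or has pattern $(3,13,k)$ with $k\geq13$.
\end{definition}

Let $\sigma$ be an ordinary $13$-gon. In its word we write $L$ for every number which is at least $13$. Two consecutive letters then form one of the pairs
\begin{equation}\label{eq:pairs}
\{3,3\},\quad\{3,4\},\quad\{3,12\},\quad\{3,L\},\quad\{4,6\}.
\end{equation}
The first two pairs come from vertices of pattern $(3,3,4,13)$, and the others from vertices of degree $3$. This gives the following observation.

\medskip
\noindent$(*)$ \emph{Let $T$ be a triangular neighbour of $\sigma$, and let $s$ be the letter next to it on one side. The face across the leg of $T$ on that side is a square if $s=3$, a triangle if $s=4$, a $12$-gon if $s=12$, and a face of degree at least $13$ if $s=L$.}

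\begin{definition}
A \emph{defect} of $\sigma$ is a set of consecutive positions in its word whose letters, read in one of the two directions, are
\begin{enumerate}
\item[(D1)] $3,3,3$;
\item[(D2)] $4,3,4$;
\item[(D3)] $12,3,t$ with $t\neq L$;
\item[(D4)] $4,3,3,4$; or
\item[(D5)] $6,4,3,t$ with $t\neq4$.
\end{enumerate}
We write $p(\sigma)$ for the number of letters $L$ in the word, and $q(\sigma)$ for the number of defects.
\end{definition}

The main result of the section is the next inequality.

\begin{theorem}\label{thm:word}
Every ordinary $13$-gon $\sigma$ satisfies $p(\sigma)+q(\sigma)\geq3$. If its word contains the letter $6$, then $q(\sigma)\geq2$.
\end{theorem}

\begin{proof}
\textbf{Case 1.} The letter $6$ does not occur.

We claim that any six consecutive positions contain a letter $L$ or a defect. Suppose that they contain no $L$. If they contain $12$, then on one side of this letter they contain two further letters, and by \eqref{eq:pairs} we find (D3). So let all six letters be $3$ or $4$. Two successive occurrences of $4$ are separated by one, two, or at least three letters $3$, which gives (D2), (D4) or (D1) respectively. If $4$ occurs at most once, then three letters $3$ are consecutive and we find (D1). The claim follows.

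There are $13$ sets of six consecutive positions, and each letter $L$ and each defect lies in at most six of them. Hence $6(p(\sigma)+q(\sigma))\geq13$.

\textbf{Case 2.} The letter $6$ occurs.

Every pair in \eqref{eq:pairs} except $\{3,3\}$ has one letter in $\{3,6\}$ and one in $\{4,12,L\}$. Since $13$ is odd, the word has two consecutive letters $3$. If one of the two letters beside them is $L$, then $p(\sigma)\geq1$. Otherwise there is a defect (D1), (D3) or (D4).

Next, take a maximal block of letters from $\{4,6\}$ which contains a $6$. By \eqref{eq:pairs} it has the form $4,6,4,\dots,6,4$, so its length is odd, and there is a letter $3$ beyond each of its ends. These two letters $3$ are in different positions, because the rest of the word has even length. Reading outwards at either end we see $6,4,3,t$. This is a defect (D5) if $t\neq4$, and it contains a defect (D2) if $t=4$. We obtain two distinct defects of the kinds (D2), (D5), in addition to what was found in the previous paragraph.
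\end{proof}

We now show that every defect forces a vertex of positive charge within distance two of $\sigma$. Paths are oriented from their first vertex to their last one. An oriented edge $(x,y)$ has \emph{tail} $x$ and \emph{head} $y$.

\begin{prop}\label{prop:paths}
To each defect of each ordinary $13$-gon $\sigma$ one can assign a path of length one or two, starting at a vertex of type D of $\sigma$, so that the following hold.
\begin{enumerate}[(i)]
\item The last vertex is rich, or has pattern $(3,4,4,k)$ or $(3,3,3,3,k)$ with $k\in\{7,8\}$. A poor vertex is the last vertex of at most one path.
\item Each edge of a path lies on a triangle or a square, and its tail is of type D or has pattern $(3,3,4,k)$. If the edge lies on a $13$-gon, then its head lies on a square and on two faces of degree at least $13$.
\item No oriented edge belongs to the paths of two different defects.
\end{enumerate}
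\end{prop}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.95,every node/.style={font=\small}]
\draw[thick] (-2.7,0)--(2.7,0);
\draw (0,0)--(-.7,.9)--(0,1.8)--(.7,.9)--cycle;
\draw (-.7,.9)--(-1.3,0)--(-1.6,1)--cycle;
\draw (.7,.9)--(1.3,0)--(1.6,1)--cycle;
\draw (-1.6,1)--(-2.5,1)--(-2.4,0);
\draw (1.6,1)--(2.5,1)--(2.4,0);
\node[below] at (0,0) {$v$};
\node at (-.8,1.17) {$a$};
\node at (.85,1.2) {$a'$};
\node[above] at (0,1.8) {$b$};
\node at (0,.9) {$Q$};
\node at (-.67,.3) {$T$};
\node at (.67,.3) {$T'$};
\node at (-1.95,.5) {$4$};
\node at (1.95,.5) {$4$};
\node at (-1.5,-.5) {$\sigma$};
\begin{scope}[xshift=5.6cm]
\draw[thick] (-1.9,0)--(3.2,0);
\draw (0,0)--(0,1.2)--(1.2,1.2)--(1.2,0);
\draw (1.2,1.2)--(2.2,.9)--(1.2,0);
\draw (2.2,.9)--(2.7,0);
\draw (0,1.2)--(-.6,1.7)--(-1.4,1.5)--(-1.7,.7)--(-1.2,0);
\node[below] at (0,0) {$u$};
\node[below] at (1.2,0) {$v$};
\node at (.15,1.45) {$u'$};
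\node at (1.2,1.45) {$v'$};
\node at (2.35,1.1) {$a$};
\node at (.6,.6) {$Q$};
\node at (1.52,.73) {$T_1$};
\node at (2.08,.3) {$T$};
\node at (-.8,.8) {$6$};
\node at (-1,-.5) {$\sigma$};
\end{scope}
\end{tikzpicture}
\caption{The defects (D4), on the left, and (D5), on the right.}\label{fig:defects}
\end{figure}

\begin{proof}
We define the paths and check (i) and (ii) for each kind of defect. We use $(*)$ and Table~\ref{tab} throughout.

\textbf{Case 1.} The defect is $3,3,3$. Take a leg of the middle triangle. The apex contains $(3,4,4)$, so it is rich or has pattern $(3,4,4,k)$ with $k\in\{7,8\}$. In the latter case it lies on only one triangle, which determines $\sigma$ and the defect.

\textbf{Case 2.} The defect is $4,3,4$. Take a leg of the triangle $T$. The apex $a$ contains $(3,3,3)$, so it is rich or has pattern $(3,3,3,3,k)$ with $k\in\{7,8\}$. In the latter case, $T$ is one of the two middle triangles among the four triangles at $a$. Let $T_1$ be the other middle triangle. The edge of $T_1$ opposite to $a$ is a leg of one of the two squares of the defect, so it does not lie on a $13$-gon. Hence $a$ arises from only one defect.

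\textbf{Case 3.} The defect is $12,3,t$ with $t\in\{3,4,12\}$. Take the leg of the middle triangle which lies on the first $12$-gon. The apex contains $(3,4,12)$, $(3,3,12)$ or $(3,12,12)$, so it is rich.

\textbf{Case 4.} The defect is $4,3,3,4$. Let $T,T'$ be the two triangles, let $a,a'$ be their apexes, and let $v$ be their common vertex on $\sigma$. The fourth face at $v$ is a square $Q=vaba'$, see Figure~\ref{fig:defects}. Both $a$ and $a'$ contain $(3,3,4)$. If one of them is rich, take the edge from $v$ to it. Otherwise both have degree $4$, and each of the edges $ab$, $a'b$ lies on a face of degree at least $13$. Then $b$ lies on $Q$ and on two such faces, so it is rich. Take the path $vab$.

\textbf{Case 5.} The defect is $6,4,3,t$ with $t\in\{3,12,L\}$. Let $Q=uvv'u'$ be the square, where $uv$ lies on $\sigma$ and $uu'$ lies on the hexagon. Let $T$ be the triangle following $Q$ in the word, and let $a$ be its apex. The fourth face at $v$ is the triangle $T_1=vv'a$, see Figure~\ref{fig:defects}.

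We claim that one of $u',v',a$ is rich. Suppose that $u'$ and $v'$ are poor. Since $u'$ contains $(4,6)$, it has pattern $(4,6,k)$ with $k\geq13$, and the edge $u'v'$ lies on the $k$-gon. Then $v'$ contains $(3,4,k)$, so it has pattern $(3,3,4,k)$. Hence the face across $v'a$ from $T_1$ is a triangle, and $a$ lies on three triangles. Since $t\neq4$, it also lies on a face of degree $4$ or of degree at least $12$. Thus $a$ is rich, as claimed. Take one of the edges $uu'$, $vv'$, $va$ whose head is rich.

\smallskip
In all five cases the first edge leaves $\sigma$ at a vertex of type D, so it lies on no face of degree at least $13$. A second edge occurs only in Case~4. This gives (i) and (ii).

It remains to prove (iii). A second edge $(a,b)$ lies on a face of degree at least $13$, so it is never a first edge. It determines the square $Q$, then the vertex $v$ opposite to $b$ in $Q$, and hence the defect. A first edge determines $\sigma$ through its tail, and it is a leg of exactly one neighbour of $\sigma$ of degree $3$ or $4$. A leg of a square is used only for a defect (D5) containing that square, and there is at most one of these. Consider a leg of a triangle $T$. Let $s$ be the letter next to $T$ on the side of this leg, and let $t$ be the letter on the other side. The leg can be used only for
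\begin{itemize}
\item the defect (D1) centred at $T$, if $s=t=3$;
\item the defect (D2) centred at $T$, if $s=t=4$;
\item the defect (D3) centred at $T$, if $s=12$;
\item the defect (D4) containing these three positions, if $s=3$ and $t=4$;
\item the defect (D5) containing these three positions, if $s=4$ and $t\neq4$.
\end{itemize}
These conditions exclude one another, which proves (iii).
\end{proof}

\section{Discharging and the proofs of Theorems~\ref{thm:main} and~\ref{thm:iso}}\label{sec:dis}

Each vertex $x$ starts with the charge $c(x)$, and each $13$-gon with the charge $0$. To \emph{draw} an amount along a path means to move this amount from the last vertex of the path to the first one. Each oriented edge of the path is then said to \emph{carry} the amount. The charges of the inner vertices of the path do not change. We apply the following rules, making an arbitrary choice wherever there is one.

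\begin{enumerate}
\item[(R1)] A vertex $v$ of type A draws its deficit along $vw$ if $w$ is rich, and along $vu$ otherwise, in the notation of Lemma~\ref{lem:A}.
\item[(R2)] A vertex $v$ of type B draws its deficit from an adjacent rich vertex, if there is one. Otherwise it draws its deficit along $vw$, $vwy$ or $vxz$, according as (a), (b) or (c) of Lemma~\ref{lem:B} holds.
\item[(R3)] A vertex of type C draws $\frac3{14}$ in each of the two directions along its heptagon, from the first vertex which is not of type C.
\item[(R4)] A $13$-gon $\sigma$ gives $\frac9{13}$ to each of its vertices of type D. Any other vertex $x$ of $\sigma$ gives to $\sigma$ the amount
\[
\begin{cases}
\frac{21}{26}&\text{if $x$ has pattern $(3,13,k)$ with $k\geq13$},\\
4&\text{if $x$ has pattern $(4,7,13)$ or $(5,5,13)$},\\
9&\text{otherwise.}
\end{cases}
\]
\item[(R5)] For each defect of an ordinary $13$-gon $\sigma$, the amount $3$ is drawn along the path of Proposition~\ref{prop:paths} and passed on to $\sigma$.
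\end{enumerate}

By Table~\ref{tab}, a vertex which gives $9$ in (R4) is rich. We write $\wt c$ for the charge after all rules have been applied.

\begin{theorem}\label{thm:final}
We have $\wt c\geq0$ at every vertex and every $13$-gon of $G$.
\end{theorem}

This will follow from Lemmas~\ref{lem:face}, \ref{lem:poor} and~\ref{lem:rich}. We first record what passes through a single edge. The \emph{load} of an oriented edge is the total amount that it carries.

\begin{lemma}\label{lem:load}
Let $e$ be an oriented edge of positive load, with head $x$.
\begin{enumerate}[(a)]
\item The load of $e$ is at most $\frac{30}7$. If it exceeds $3$, then either $x$ contains $(4,4,5)$, or $x$ contains $(5,l)$ with $l\geq21$ and does not have pattern $(4,5,l)$. If $e$ is used in (R3), its load is at most $\frac97$.
\item The edge $e$ lies on a face of degree at most $7$. It lies neither between two squares nor between a triangle and a pentagon.
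\item If $e$ lies on a $13$-gon, then $\theta(x)>394$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tail of $e$ is of type A in (R1), has pattern $(4,5,l)$ with $l\geq21$ in (R2), and is of type C in (R3). In (R5) it is as in Proposition~\ref{prop:paths}(ii). These possibilities are disjoint, so only one rule uses $e$. None of these tails contains $(4,4)$ or $(3,5)$. Also, $e$ lies on a triangle in (R1), on a square or a pentagon in (R2), on a heptagon in (R3), and on a triangle or a square in (R5). This proves (b). Only in (R5) can the tail lie on a $13$-gon, so (c) follows from Proposition~\ref{prop:paths}(ii) and $90+2\alpha_{13}>394$.

In (R1) and (R5) the edge belongs to a single path, and its load is at most $3$. In (R3) the load is at most $6\cdot\frac3{14}=\frac97$ by Lemma~\ref{lem:C}. In (R2), $e$ is the first edge of at most one path. It is also the second edge of at most one path, since such a path runs along the unique pentagon at the tail of $e$. So the load is at most $2\cdot\frac{15}7$. If it exceeds $3$, then $e$ is a second edge, and its head is the rich vertex of Lemma~\ref{lem:B}(b) or (c).
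\end{proof}

\begin{lemma}\label{lem:face}
If a $13$-gon $\sigma$ is ordinary, then $\wt c(\sigma)=3(p(\sigma)+q(\sigma)-3)\geq0$. Otherwise $\wt c(\sigma)>0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be ordinary, and write $p=p(\sigma)$, $q=q(\sigma)$. No two letters $L$ are consecutive, so exactly $2p$ vertices of $\sigma$ are not of type D. Therefore
\[
\wt c(\sigma)=2p\cdot\frac{21}{26}-(13-2p)\cdot\frac9{13}+3q=3(p+q-3),
\]
which is non-negative by Theorem~\ref{thm:word}.

Suppose that $\sigma$ is not ordinary. If some vertex gives $9$ to $\sigma$, then $\wt c(\sigma)\geq9-12\cdot\frac9{13}>0$. If not, $\sigma$ has a vertex of pattern $(4,7,13)$ or $(5,5,13)$, and so it shares an edge with a heptagon or a pentagon. Both ends of this edge give $4$, and $\wt c(\sigma)\geq8-11\cdot\frac9{13}>0$.
\end{proof}

\begin{lemma}\label{lem:poor}
Every poor vertex $x$ satisfies $\wt c(x)\geq0$. If $c(x)>0$ and $\wt c(x)=0$, then $x$ has pattern $(3,13,13)$ or $G$ has a rich vertex.
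\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:A}--\ref{lem:C}, Proposition~\ref{prop:paths}(i) and rule (R4), every poor vertex which loses charge belongs to one of the six cases below. All of them have $c(x)>0$. In particular, a bad vertex loses nothing and receives exactly its deficit.

\textbf{Case 1.} $x$ has pattern $(3,3,4,k)$ with $k\geq16$, or $(3,m,k)$ with $m,k\geq14$. Then $c(x)\geq\frac92$, and $x$ pays only in (R1). At most two edges at $x$ lie between a triangle and a face of degree at least $14$, so $x$ pays at most two deficits. If all of them come from patterns $(3,a,l)$ with $a\geq10$, it pays at most $3$. Otherwise $x$ lies on a face of degree at least $19$. Then $c(x)\geq210+\alpha_{19}-363>8$, while $x$ pays less than $6$.

\textbf{Case 2.} $x$ has pattern $(3,4,5,5)$. Then $c(x)=3$, and by Lemma~\ref{lem:B} it pays at most $\frac{15}7$.

\textbf{Case 3.} $x$ has pattern $(4,7,k)$ with $k\geq11$. Exactly one edge at $x$ lies between the square and the heptagon, so $x$ pays at most $\frac97$ in (R3). For $k\neq13$ it pays nothing else, and $c(x)>2.8$. For $k=13$ we have $c(x)>7.8>\frac97+4$.

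\textbf{Case 4.} $x$ has pattern $(5,5,13)$, or $(3,13,k)$ with $k\geq13$. It pays only in (R4). For $(5,5,13)$ we have $c(x)>5>4$. For $(3,13,k)$ with $k\geq14$ we have $c(x)>3>\frac{21}{26}$. For $(3,13,13)$ we have $c(x)=\frac{21}{13}$ and $\wt c(x)=0$.

\textbf{Case 5.} $x$ has pattern $(3,3,3,3,7)$, $(3,3,3,3,8)$ or $(3,4,4,8)$. Then $c(x)\geq\frac{39}7$, and $x$ pays at most $3$, in (R5).

\textbf{Case 6.} $x$ has pattern $(3,4,4,7)$. It pays at most $2\cdot\frac97$ in (R3) and at most $3$ in (R5), and $2\cdot\frac97+3=\frac{39}7=c(x)$. Suppose that $\wt c(x)=0$. Then $x$ is the apex of the middle triangle of a defect (D1), and both vertices next to $x$ on the heptagon are of type C. Let $vxba$ be one of the squares at $x$, where $vx$ is a leg of the middle triangle and $xb$ lies on the heptagon. The edge $va$ lies on another triangle of the defect, and the edge $ba$ lies on a $10$-gon. So $a$ contains $(3,4,10)$ and is rich.
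\end{proof}

\begin{lemma}\label{lem:rich}
Every rich vertex $x$ satisfies $\wt c(x)>0$.
\end{lemma}

\begin{proof}
Let $d=|x|$, and let $n$ be the number of $13$-gons at $x$. The vertex pays at most the sum of the loads of the edges with head $x$, plus $9n$. By Lemma~\ref{lem:load}(a) this is at most
\[
M=\tfrac{30}7d+9n.
\]

\textbf{Case 1.} $\theta(x)\geq394$. Then $c(x)\geq31$, so we may assume $M\geq31$. This means that $(d,n)$ is at least one of $(3,3)$, $(4,2)$, $(6,1)$, $(8,0)$ in both coordinates. Since $\theta(x)\geq60d+92n$, we get
\[
c(x)-M\geq55d+83n-363>0.
\]

In the remaining cases $375<\theta(x)<394$, so $d\leq6$. Also $n\leq1$, because a vertex on two $13$-gons has the poor pattern $(3,13,13)$ or has total angle at least $90+2\alpha_{13}$.

\textbf{Case 2.} $\theta(x)<394$, and some edge with head $x$ has load greater than $3$. By Lemma~\ref{lem:load}(a) and the bound on $\theta(x)$, we have $n=0$, and there are three possibilities.
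\begin{itemize}
\item $x$ has pattern $(4,4,4,5)$. Then $c(x)=15$. By Lemma~\ref{lem:load}(b) at most two of its edges are used, so it pays at most $\frac{60}7$.
\item $d=3$ and $\theta(x)\geq2\alpha_5+\alpha_{21}$. Then $c(x)>15>\frac{90}7=M$.
\item $d=4$ and $\theta(x)\geq120+\alpha_5+\alpha_{21}$. Then $c(x)>27>\frac{120}7=M$.
\end{itemize}

\textbf{Case 3.} $\theta(x)<394$, all edges with head $x$ have load at most $3$, and $n=0$. Then $x$ pays at most $3d$. For $d\leq4$ we have $c(x)>12\geq3d$, and for $d=6$ we have $c(x)\geq27$. For $d=5$ we have $c(x)>15$ unless the pattern is $(3,3,3,4,5)$. For this pattern $c(x)=15$, and some edge at $x$ lies between a triangle and the pentagon. By Lemma~\ref{lem:load}(b), $x$ then pays at most $12$.

\textbf{Case 4.} $\theta(x)<394$, all edges with head $x$ have load at most $3$, and $n=1$. By Lemma~\ref{lem:load}(c), the two edges of the $13$-gon with head $x$ carry nothing. So $x$ pays at most $3(d-2)+9=3d+3$. For $d=3$ this is $12<c(x)$. For $d=4$ the pattern is not $(3,3,4,13)$, so $\theta(x)\geq120+\alpha_5+\alpha_{13}$ and $c(x)>17$. For $d\geq5$ we have $c(x)\geq60d+92-363>3d+3$.
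\end{proof}

Lemmas~\ref{lem:face}--\ref{lem:rich} prove Theorem~\ref{thm:final}. We can now derive the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rules preserve the total charge. Hence $\sum_{x\in V}c(x)\geq0$ by Theorem~\ref{thm:final}, and \eqref{eq:total} gives $\#V\leq-120\chi(S)$.

Suppose that $G$ has the structure described in the theorem. Share the charge of each vertex equally among the $13$-gons at that vertex. Each $13$-gon gets $6\cdot\frac{21}{26}-7\cdot\frac9{13}=0$, so equality holds.

Conversely, suppose that equality holds. Then $\wt c$ vanishes everywhere. By Lemma~\ref{lem:rich} there is no rich vertex, and by Lemma~\ref{lem:poor} every vertex of positive charge has pattern $(3,13,13)$. Every path in (R1), (R2), (R3) and (R5) ends at a vertex of positive charge with a different pattern. So there are no vertices of types A, B, C, and there are no defects. By Lemma~\ref{lem:face}, every $13$-gon $\sigma$ is ordinary and has $p(\sigma)=3$. By Theorem~\ref{thm:word}, the pattern $(4,6,13)$ does not occur. Thus the only possible patterns are the three in the statement and the four in \eqref{eq:zero}. It remains to exclude the latter.

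Suppose that $v$ has pattern $(3,8,30)$. The other end of the edge between its triangle and its $30$-gon has the same pattern. Then the third vertex of the triangle lies on two octagons, which is impossible.

Suppose that $v$ has pattern $(4,5,24)$. No other possible pattern contains $(4,5)$ or $(5,24)$, so all vertices of the pentagon at $v$ have this pattern. Then $4$ and $24$ alternate in a cyclic word of length five, which is impossible.

Finally, suppose that $(5,6,8)$ or $(3,3,5,8)$ occurs. Let $\rho$ be any pentagon or octagon of $G$, and put $r=13-|\rho|$. Two consecutive letters in the word of $\rho$ form one of the pairs $\{r,6\}$, $\{r,3\}$, $\{3,3\}$. A subword $3,3,3$ would give an apex on two $r$-gons, and a subword $r,3,r$ would give an apex on three triangles. Neither is possible, so the word is made of blocks $r,6$ and $r,3,3$. In particular, the word of every pentagon is $8,6,8,3,3$. Hence every edge between a pentagon and an octagon has one end of pattern $(5,6,8)$ and one end of pattern $(3,3,5,8)$. It follows that the blocks $5,6$ and $5,3,3$ alternate in the word of an octagon. The length of this word is then divisible by $5$, a contradiction.
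\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Both $\#W$ and $\#\partial W$ are additive over the components of the subgraph induced by $W$, so we may assume that this subgraph is connected. Adding to $W$ all vertices inside its bounded faces does not increase $\#\partial W$. We may therefore also assume that these bounded faces are faces of $G$. They are then exactly the faces of $G$ with all their vertices in $W$.

Let $P$ be the set of pairs $(x,\sigma)$ such that $x\in W$ lies on the face $\sigma$, and $\sigma$ has a vertex outside $W$. Euler's formula for the induced subgraph gives, as in \cite[\S2]{KP},
\begin{equation}\label{eq:W}
\sum_{x\in W}\Phi(x)=1-\frac{\#\partial W}2+\sum_{(x,\sigma)\in P}\frac1{|\sigma|}.
\end{equation}

Let $X$ consist of $W$ and of the $13$-gons with all their vertices in $W$. Regard each amount drawn along a path as moving one edge at a time. Charge can enter $X$ in only two ways. First, a vertex $x\in W$ can receive $\frac9{13}$ from a $13$-gon $\sigma\notin X$. We assign this amount to the pair $(x,\sigma)\in P$. Secondly, a vertex $x\in W$ can receive the load of an edge $(x,y)$ with $y\notin W$. By Lemma~\ref{lem:load}, this load is at most $\frac{30}7$, and the edge lies on a face $\sigma$ with $|\sigma|\leq7$. We assign the load to $(x,\sigma)\in P$. Such a pair is used by at most two edges. Hence every pair $(x,\sigma)\in P$ is assigned at most $360/|\sigma|$.

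Theorem~\ref{thm:final} and \eqref{eq:W} now give
\[
0\leq\sum_{\xi\in X}\wt c(\xi)\leq\sum_{x\in W}c(x)+\sum_{(x,\sigma)\in P}\frac{360}{|\sigma|}
=180\,\#\partial W-360-3\,\#W,
\]
which is the required inequality.
\end{proof}

\section{The extremal graphs and the proof of Theorem~\ref{thm:sharp}}\label{sec:ex}

The extremal graphs are built from triangulations by attaching handles, each of which is a closed strip of triangles and squares. Cyclic chains of small faces are also used in the large positively curved examples of \cite{Ghidelli}.

By a \emph{triangulation} $K$ we mean a closed connected surface $S_0$ obtained from finitely many triangles by gluing their sides in pairs. Loops and multiple edges are allowed. The degree of a vertex is the number of corners at it, and we require it to be at least $3$. We call $K$ \emph{paired} if its vertices are partitioned into pairs of vertices of equal degree.

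\begin{prop}\label{prop:constr}
Let $K$ be a paired triangulation of $S_0$ with $f$ triangles. Remove a small disk around each vertex, and join the two boundary circles of each pair by an annulus, with either orientation. The resulting surface $S$ has $\chi(S)=-f/2$, and there is $G\in\NC(S)$ with $60f$ vertices.
\end{prop}

\begin{proof}
The triangulation has $3f/2$ edges. Removing the disks lowers the Euler characteristic by the number of vertices, and adding the annuli does not change it. So $\chi(S)=f-3f/2=-f/2$.

\textbf{Step 1.} Let $K'$ be the barycentric subdivision of $K$, and call its $6f$ triangles \emph{chambers}. For a vertex $s$ of $K'$, let $m(s)$ be its degree. Put $j(s)=1$, $2$ or $4$ according as $s$ is the midpoint of an edge, the centre of a triangle, or a vertex of $K$. In the first two cases $m(s)=4$ and $m(s)=6$ respectively.

Replace each $s$ by a small cycle $C_s$ of length $j(s)m(s)$ around it. On every $j(s)$-th edge of $C_s$, erect a triangle pointing outwards, called a \emph{cap}. Let the $m(s)$ edges of $K'$ at $s$ end at the $m(s)$ tips of the caps, in their cyclic order. The corner of a chamber at $s$ is thereby replaced by a path of length $j(s)+1$. So each chamber becomes a face of degree
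\[
3+2+3+5=13.
\]

The tips of the caps have pattern $(3,13,13)$. If $j(s)=1$, then $C_s$ bounds a square and its vertices have pattern $(3,3,4,13)$. If $j(s)=2$, then $C_s$ bounds a $12$-gon and its vertices have pattern $(3,12,13)$.

\textbf{Step 2.} Let $\{s,s'\}$ be a pair of vertices of $K$, and put $m=m(s)=m(s')$. Remove the interiors of $C_s$ and $C_{s'}$. Label the vertices of these cycles by $x_i$ and $y_i$, $i\in\mathbb Z/4m\mathbb Z$, so that the caps stand on the edges $x_{4i}x_{4i+1}$ and $y_{4i+2}y_{4i+3}$. This can be done for either direction of travel along $C_{s'}$. Attach an annulus made of the quadrilaterals $x_ix_{i+1}y_{i+1}y_i$, and add the diagonals $y_{4i+1}x_{4i+2}$ and $x_{4i+3}y_{4i+4}$, as in Figure~\ref{fig:band}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.05,every node/.style={font=\scriptsize}]
\draw (-.4,0)--(9.4,0);
\draw (-.4,1)--(9.4,1);
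\foreach \i in {0,...,9}{\draw (\i,0)--(\i,1);}
\foreach \i in {0,4}{
 \draw (\i+1,0)--(\i+2,1);
 \draw (\i+3,1)--(\i+4,0);
 \draw (\i+2,0)--(\i+2.5,-.7)--(\i+3,0);
 \draw (\i+2.5,-.7)--(\i+2.5,-1.2);}
\foreach \i in {0,4,8}{
 \draw (\i,1)--(\i+.5,1.7)--(\i+1,1);
 \draw (\i+.5,1.7)--(\i+.5,2.2);}
\node at (-.15,1.18) {$x_0$};
\node at (1.17,1.18) {$x_1$};
\node at (2,1.18) {$x_2$};
\node at (3,1.18) {$x_3$};
\node at (3.85,1.18) {$x_4$};
\node at (0,-.2) {$y_0$};
\node at (1,-.2) {$y_1$};
\node at (1.85,-.2) {$y_2$};
\node at (3.17,-.2) {$y_3$};
\node at (4,-.2) {$y_4$};
\node at (2.5,1.85) {$13$-gon};
\node at (6.5,1.85) {$13$-gon};
\node at (4.5,-.85) {$13$-gon};
\node at (.5,-.85) {$13$-gon};
\node at (8.5,-.85) {$13$-gon};
\end{tikzpicture}
\caption{A part of an annulus, with the caps on its two sides.}\label{fig:band}
\end{figure}

Each $x_i$ and each $y_i$ lies on one $13$-gon and one square. It also lies either on a cap and one half of a divided quadrilateral, or on both halves of a divided quadrilateral. So its pattern is $(3,3,4,13)$. Doing this for all pairs, we obtain a simple graph $G$ on $S$ with negative curvature everywhere. The sum of $m(s)$ over the vertices of $K'$ of any one kind is $6f$, so
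\[
\#V=\sum_s\,(j(s)+1)\,m(s)=(2+3+5)\cdot6f=60f.
\]

\textbf{Step 3.} We check that $G$ is a tessellation. The three vertices of a chamber are of different kinds, so each $13$-gon is bounded by a cycle. Each edge of $K'$ lies on two different chambers. Two chambers share at most one edge, since two common edges would meet at a vertex of degree $2$ in $K'$. The only vertices of $G$ on two $13$-gons are the tips of the caps. Hence two $13$-gons meet in one edge or not at all.

By construction, a $13$-gon meets a cap, or a face bounded by some $C_s$, in at most one vertex or one edge. It meets exactly one annulus, along a path of length three in one boundary cycle. Each face of that annulus meets this cycle in a single vertex or a single edge, so it meets the $13$-gon properly too. For two faces of degree at most $12$, the condition is immediate from Steps 1 and~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
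The graph of Proposition~\ref{prop:constr} has $60f=-120\chi(S)$ vertices. So it is enough to find a suitable paired triangulation for each surface.

Start with the tetrahedron on the sphere, where $f=4$, or with the six-vertex triangulation of the projective plane, where $f=10$. In each of them all vertices have the same degree. Choose two adjacent triangles $abc$ and $abd$, and a pairing which contains $\{a,b\}$ and $\{c,d\}$. Insert new vertices $c'$ and $d'$ of degree $3$ into these two triangles, and pair them with each other. The degrees of $a,b$ increase by $2$ and those of $c,d$ by $1$, so the new triangulation is paired. The operation increases $f$ by $4$, and it can be repeated with the triangles $abc'$ and $abd'$.

From the sphere we obtain $\chi(S)=-2,-4,-6,\dots$. According to the orientations of the annuli, we get both the orientable and the non-orientable surface of each of these characteristics. From the projective plane we obtain $\chi(S)=-5,-7,-9,\dots$.

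Only $\chi(S)=-3$ is left. Divide a square by its diagonals and identify opposite sides. This gives a torus with four triangles and two vertices $a,b$, of degrees $4$ and $8$. Slit it along an edge $ab$, and glue two sides of a new triangle to the two banks of the slit, with their common corner at $b$. The third side becomes a boundary loop at $a$. Close it by a M\"obius band made from one more triangle with two of its sides glued together. Now $f=6$, and the degrees of $a$ and $b$ are $4+2+3=9$ and $8+1=9$. This triangulation is paired and gives $\chi(S)=-3$.
\end{proof}

\end{document}
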